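# A Künneth formula and sharp stability for tensor tomography on products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilmavirta and Uhlmann determined the kernel of the geodesic X-ray transform on $L^2$ tensor fields on the flat slab $[0,1]\times\mathbb T^n$. We replace the interval by an arbitrary compact Riemannian manifold $B$ with boundary, and the torus by an arbitrary closed Riemannian manifold $N$. Modulo potential fields, the kernel on $B\times N$ is the graded tensor product of the kernel on $B$ with the Killing tensors of $N$. No assumption is made on curvature, convexity, conjugate points or trapping. We also determine exactly which sets of slopes suffice for all such products, and prove a two-sided stability estimate on every slab $[0,1]\times N$. Finally, we characterize the kernel on the infinite slab $[0,1]\times\mathbb R^n$ for fields of sublinear growth.

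## 1. Introduction

### 1.1. Setting

Manifolds and metrics are smooth, and tensors are complex. We identify a symmetric $k$-tensor with a homogeneous polynomial of degree $k$ on the tangent space. We write $S^k$ for the bundle of such tensors and put $S^{-1}=0$. The symmetrized covariant derivative $d$ is differentiation along the geodesic flow. Its symbol at a covector $\zeta$ is multiplication by the linear form $i\zeta$, which is injective for every nonzero real or complex $\zeta$.

Let $Y$ be a compact Riemannian manifold with boundary and inward unit normal $\nu$. Let $\partial_+SY$ be the set of unit vectors $z$ at $\partial Y$ with $\langle z,\nu\rangle>0$, with the measure $d\mu=\langle z,\nu\rangle\,dz$. Let $\gamma_z$ be the geodesic with initial vector $z$, and let $\ell(z)$ be its first return time to $\partial Y$. The map $(z,t)\mapsto\dot\gamma_z(t)$, $0<t<\ell(z)$, is injective and pulls Liouville measure back to $d\mu\,dt$ (Santaló's formula). Hence

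$$\int_{\partial_+SY}\int_0^{\ell(z)}|F(\dot\gamma_z(t))|\,dt\,d\mu(z)\le\int_{SY}|F|. \tag{1}$$

Taking $F=1$ shows that $\ell<\infty$ almost everywhere. Also, the X-ray transform

$$If(z)=\int_0^{\ell(z)}f(\dot\gamma_z(t))\,dt$$

is bounded from $L^2(Y;S^m)$ to $L^1(\mu)$. Its kernel $Z_m(Y)$ is therefore closed. By density of $C_c^\infty$ in $H^1_0$, it contains the potential fields $dH^1_0(Y;S^{m-1})$. Put

$$\mathcal H_m(Y)=Z_m(Y)\big/dH^1_0(Y;S^{m-1}).$$

The manifold $Y$ is *s-injective in order $m$* if $\mathcal H_m(Y)=0$.

### 1.2. Previous results

Ilmavirta and Uhlmann [IU] proved that $Z_m([0,1]\times\mathbb T^n)$ consists of the fields $dg+h$, where $g\in H^1_0$ and $h$ depends only on $x\in[0,1]$ and has mean zero. They bounded $g$ and $h$ by the field, and extended the result to finite quotients. Their proof uses Fourier series on the flat torus. They give no stability estimate in terms of $If$, and they leave the infinite slab untreated. To my knowledge, theirs remains the best kernel characterization for slabs.

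Salo [Sa, Theorem 1.3] proved injectivity for continuous scalar functions on compact subdomains of the interior of a product of two *non-closed* manifolds. Feizmohammadi, Ilmavirta and Oksanen [FIO] proved injectivity, up to gauge, of the light ray transform on tensors in static spacetimes whose spatial factor is s-injective.

The general s-injectivity theorems require geometric hypotheses. Examples are simplicity in dimension two [PSU], a strictly convex foliation [SUV], or a hyperbolic trapped set and no conjugate points [G]. The results of [SU] require a family of geodesics without conjugate points whose conormals cover the cotangent bundle. Sharp $L^2$–$H^{1/2}$ stability estimates are proved in [AS, PS] on classes of simple manifolds.

A slab $[0,1]\times N$ satisfies none of these hypotheses. In particular, the covector $dx$ is conormal only to trapped geodesics.

### 1.3. New results

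Throughout, $B$ is a compact connected Riemannian manifold with nonempty boundary, and $N$ is a closed connected Riemannian manifold of dimension $n\ge1$. We give $M=B\times N$ the product metric.

Let $\varphi_t$ be the geodesic flow of $N$ and $X$ its generator, so that $e^{tX}u=u\circ\varphi_t$. Let $\mathcal K_j=\{a\in C^\infty(N;S^j):da=0\}$ be the finite-dimensional space of Killing $j$-tensors. Fix a basis $(K_{j\alpha})_\alpha$ of it.

Write tangent vectors to $M$ as $(v,w)\in TB\times TN$. A field $f\in L^2(M;S^m)$ splits as $f=\sum_{j=0}^mf_j$, where $f_j$ has degree $m-j$ in $v$ and degree $j$ in $w$. Likewise $d=d_B+d_N$.

By (1), for almost every $z\in\partial_+SB$ the function $f_j^z(t)=f_j(\dot\gamma_z(t),\cdot)$ belongs to $L^2(0,\ell(z);L^2(N;S^j))$. For $r\in\mathbb R$ put

$$If(z,r)=\sum_{j=0}^m r^j\int_0^{\ell(z)}e^{rtX}f_j^z(t)\,dt\ \in L^2(SN). \tag{2}$$

Up to a positive factor, the value of (2) at $\eta\in SN$ is the integral of $f$ over the geodesic with initial direction $(z,r\eta)$. We call $r$ the *slope*. Expression (2) is continuous in $r$, and replacing $r$ by $-r$ amounts to replacing $\eta$ by $-\eta$. Thus $f\in Z_m(M)$ if and only if $If(z,\cdot)\equiv0$ for almost every $z$.

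Call $\Lambda\subset[0,\infty)$ a *uniqueness set* if no nonzero compactly supported distribution on $\mathbb R$ has Fourier transform vanishing on $\Lambda$. Every set with a finite accumulation point is a uniqueness set. By Jensen's formula, so is every set with $\limsup_{T\to\infty}\#(\Lambda\cap[0,T])/T=\infty$.

**Theorem 1.** *Let $m\ge0$ and $f\in L^2(M;S^m)$. The following are equivalent.*

* *(a) $f\in Z_m(M)$.*
* *(b) For almost every $z$ and every $k$, $\|If(z,r)\|_{L^2(SN)}=O(r^k)$ as $r\downarrow0$.*
* *(c) For almost every $z$, the set $\{r\ge0:If(z,r)=0\}$ is a uniqueness set.*
* *(d) There are $g\in H^1_0(M;S^{m-1})$ and $h_{j\alpha}\in Z_{m-j}(B)$ such that*
$$f=dg+\sum_{j=0}^m\sum_\alpha h_{j\alpha}K_{j\alpha}.$$

*In (d), one can choose $g$ and $h_{j\alpha}$ linear in $f$, smooth if $f$ is smooth, and such that $\|g\|_{H^1}+\sum\|h_{j\alpha}\|_{L^2}\le C\|f\|_{L^2}$. Multiplication induces an isomorphism*

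$$\mathcal H_m(B\times N)\cong\bigoplus_{j=0}^m\mathcal H_{m-j}(B)\otimes\mathcal K_j. \tag{3}$$

Conditions (b) and (c) are optimal already on $[0,1]\times\mathbb T^1$; see §4.4.

**Corollary 2.**

1. *$B\times N$ is s-injective in all orders $\le m$ if and only if $B$ is.*
2. *Let $L^2_0(0,1)$ denote the functions of mean zero. Then*
$$Z_m([0,1]\times N)=dH^1_0\oplus\big(L^2_0(0,1)\otimes\mathcal K_m\big).$$
3. *If the geodesic flow has a dense orbit in $SN$, for example if $n\geq 2$ and $N$ is negatively curved, then $[0,1]\times N$ is s-injective in every odd order. In even order $m$, its kernel modulo potential fields is $L^2_0(0,1)\,|w|^m$.*

Killing tensors on a flat torus have constant coefficients, so the case $N=\mathbb T^n$ of part 2 is the kernel characterization of [IU].

For $B=[0,1]$, the geodesics starting at $x=1$ are the reverses of those starting at $x=0$. We may therefore regard $If$ as the function on $TN$ given by

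$$If(y,w)=\int_0^1f\big(t,1;\varphi_t(y,w)\big)\,dt,$$

where $(t,1)$ is the vector $\partial_x$ at $x=t$. For a function $U$ on $TN$, define $U_r(\eta)=U(r\eta)$ on $SN$, and put

$$E(U)^2=\int_{\mathbb R}\big\||X|^{1/2}U_r\big\|^2_{L^2(SN)}\frac{dr}{(1+r^2)^m},\qquad \|U\|_*=\|U\|_{H^{1/2}(\{|w|<1\})}+E(U).$$

Here $|X|^{1/2}$ is defined by the spectral theorem for the skew-adjoint operator $X$.

**Theorem 3.** *Let $M=[0,1]\times N$ and $m\ge0$. There is $C=C(N,m)$ such that for all $f\in L^2(M;S^m)$,*

$$C^{-1}\operatorname{dist}_{L^2}(f,Z_m(M))\le\|If\|_*\le C\operatorname{dist}_{L^2}(f,Z_m(M)).$$

**Theorem 4.** *Let $f\in L^2_{\rm loc}([0,1]\times\mathbb R^n;S^m)$ satisfy*

$$\|f\|_{L^2([0,1]\times\{y':|y'-y|<1\})}=o(|y|)\qquad\text{as }|y|\to\infty.$$

*Then $If=0$ if and only if $f=dg+h(x;w)$, where $g\in H^1_{\rm loc}$ has zero trace at $x=0,1$, and $h$ is a homogeneous polynomial of degree $m$ in $w$ with coefficients in $L^2_0(0,1)$. The statement is false if $o(|y|)$ is replaced by $O(|y|)$.*

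Theorem 4 covers all periodic, all bounded and all square-integrable fields.

**Sources of ideas.** Expanding a ray transform at a parameter value zero and arguing by induction is a known device; see [FIO]. The use of shortest paths to the boundary, together with the negligibility of half-trapped geodesics, follows [Sa, §3], where it is credited to Bangert. Formula (3) is an analogue for ray transforms of the theorem of Matveev and Nikolayevsky [MN] on Killing tensors of products with a compact factor. Sections 5.2–5.4 adapt the parametrix and compactness scheme of Stefanov and Uhlmann [SU].

## 2. Killing tensors on the closed factor

We give $L^2(N;S^j)$ the inner product inherited from $L^2(SN)$ by restricting polynomials to unit vectors. This restriction is injective and bounded from $H^s(N;S^j)$ to $H^s(SN)$ for every $s$, and it turns $d_N$ into $X$.

Let $P$ be the orthogonal projection onto $\mathcal K_j$, for each $j$. It has finite rank and a smooth kernel, so it acts on distributions.

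**Lemma 5.**

1. *If $a$ is a distributional $j$-tensor on $N$ and $d_N^ka=0$ for some $k\ge1$, then $a\in\mathcal K_j$.*
2. *$d_NP=0$ and $Pd_N=0$.*
3. *There is a pseudodifferential operator $R$ of order $-1$ on $N$, from $(j+1)$-tensors to $j$-tensors, such that $Rd_N=1-P$ and $PR=0$.*

*Proof.* 1. The symbol of $d_N^k$ is injective, so $a$ is smooth. For $\eta\in SN$, the function $t\mapsto a(\varphi_t\eta)$ has vanishing $k$-th derivative. It is a bounded polynomial, hence constant. Thus $d_Na=0$.

2. The first identity holds by definition. For $K\in\mathcal K_{j+1}$ we have $\langle Xa,K\rangle_{L^2(SN)}=-\langle a,XK\rangle_{L^2(SN)}=0$, which gives the second.

3. The operator $d_N^*d_N+P$ is elliptic and invertible, commutes with $P$, and is the identity on $\mathcal K_j$. Take $R=(d_N^*d_N+P)^{-1}d_N^*$. Then $Rd_N=1-P$ and $PR=Pd_N^*=(d_NP)^*=0$. ∎

On $B\times N$, the operators $P$ and $R$ act in the $N$ variables only. They commute with $d_B$.

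## 3. Analysis over one geodesic of $B$

Fix $0<\ell<\infty$ and $F_j\in L^2(0,\ell;L^2(N;S^j))$ for $0\le j\le m$. Put $F_j=0$ for $j>m$, and let

$$J(r)=\sum_{j=0}^mr^j\int_0^\ell e^{rtX}F_j(t)\,dt.$$

Define $u_j\in H^1(0,\ell;H^{-j}(N;S^j))$ for all $j\ge0$ by

$$u_{-1}=0,\qquad \partial_tu_j+d_Nu_{j-1}=F_j,\qquad u_j(0)=0. \tag{4}$$

**Lemma 6.** *Suppose $\|J(r)\|_{L^2(SN)}=O(r^k)$ as $r\downarrow0$ for every $k$. Then $u_j(\ell)=0$ for all $j$, and $u_m(t)\in\mathcal K_m$ for all $t$.*

*Proof.* Let $k\ge m$ and $U=\sum_{j\le k}r^ju_j$. By (4),

$$(\partial_t+rX)U=\sum_{j\le m}r^jF_j+r^{k+1}Xu_k.$$

Apply $e^{r(t-\ell)X}$ and integrate over $(0,\ell)$. In $H^{-k-1}(SN)$ we obtain

$$\sum_{j\le k}r^ju_j(\ell)=e^{-r\ell X}J(r)+r^{k+1}\int_0^\ell e^{r(t-\ell)X}Xu_k(t)\,dt. \tag{5}$$

The operators $e^{sX}$ are bounded on each Sobolev space, locally uniformly in $s$. So the right side is $O(r^{k+1})$. The left side is a polynomial in $r$ of degree at most $k$, and therefore vanishes. Since $k$ is arbitrary, $u_j(\ell)=0$ for all $j$.

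For $j>m$, equation (4) reads $\partial_tu_j=-d_Nu_{j-1}$. Hence for every $k\ge1$,

$$0=u_{m+k}(\ell)=(-1)^kd_N^ka_k,\qquad a_k=\int_0^\ell\frac{(\ell-t)^{k-1}}{(k-1)!}\,u_m(t)\,dt. \tag{6}$$

Lemma 5 gives $d_Na_k=0$. Thus the continuous distribution-valued function $d_Nu_m(t)$ integrates to zero against every polynomial in $t$. By the Weierstrass theorem it vanishes. ∎

By the spectral theorem, $L^2(SN)$ is unitarily equivalent to $L^2(\Omega)$ for a $\sigma$-finite measure space $\Omega$, in such a way that $X$ becomes multiplication by $i\lambda(\omega)$ with $\lambda$ real. Regard $F_j$ as an element of $L^2((0,\ell)\times\Omega)$, and put $\hat F_j(\tau,\omega)=\int_0^\ell e^{-i\tau t}F_j(t,\omega)\,dt$. For each $r$ and almost every $\omega$,

$$J(r)(\omega)=\sum_{j=0}^mr^j\hat F_j(-r\lambda(\omega),\omega). \tag{7}$$

**Lemma 7.** *If $J$ vanishes on a uniqueness set $\Lambda$, then $J\equiv0$.*

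*Proof.* We may assume that $\Lambda$ is countable, since an uncountable set contains a countable subset with a finite accumulation point. Then, for almost every $\omega$, the right side of (7) vanishes at all $r\in\Lambda$.

As a function of $r$, it is the Fourier transform of a compactly supported distribution. This includes the case $\lambda(\omega)=0$, where it is a polynomial. Hence it vanishes identically. ∎

## 4. Proofs of Theorem 1 and Corollary 2

### 4.1. The easy implications

Since $K_{j\alpha}$ is invariant under the flow,

$$I(hK_{j\alpha})(z,r)=r^j\,Ih(z)\,K_{j\alpha}\qquad\text{for }h\in L^2(B;S^{m-j}). \tag{8}$$

Thus (d) implies (a). Clearly (a) implies (b) and (c). By Lemma 7, (c) implies (a).

### 4.2. Condition (b) implies (d)

**Step 1: the Killing part.** Write $Pf=\sum h_{j\alpha}K_{j\alpha}$ with $h_{j\alpha}\in L^2(B;S^{m-j})$. These coefficients are bounded in $L^2$ by $C\|f\|_{L^2}$, and they are smooth if $f$ is.

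For almost every $z$, Lemma 6 applies to $F_j=f_j^z$. Denote the solutions of (4) by $u_j(z,t)$. Since $Pd_N=0$,

$$Pu_j(z,t)=\int_0^tPf_j^z(s)\,ds. \tag{9}$$

Taking $t=\ell(z)$ gives $Ih_{j\alpha}(z)=0$, so $h_{j\alpha}\in Z_{m-j}(B)$.

By (8), $f-Pf$ also satisfies (b). We may therefore assume that $Pf=0$, and we must show that $f$ is a potential field. Now (9) and Lemma 6 give

$$Pu_j(z,\cdot)=0\ \text{ for all }j,\qquad u_m(z,\cdot)=0,\qquad\text{for almost every }z. \tag{10}$$

**Step 2: a formula for the potential.** Embed $B$ isometrically in a closed manifold $\hat B$ of the same dimension, and extend $f$ by zero to $\hat B\times N$. Define distributions on $\hat B\times N$ by

$$g_m=0,\qquad g_{j-1}=R(f_j-d_Bg_j)\quad(j=m,\dots,1),\qquad g=\sum_{j=0}^{m-1}g_j. \tag{11}$$

The component $g_j$ has degree $m-1-j$ in $v$ and degree $j$ in $w$. The operator $d_B$ is local and $R$ acts only on $N$. Hence $g$ is supported in $M$, and

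$$\|g\|_{H^{-m}(\hat B\times N)}\le C\|f\|_{L^2}. \tag{12}$$

**Step 3: $dg=f$ on $\hat B\times N$.** Both sides vanish outside $M$. It suffices to prove equality near $\{x_0\}\times N$ for each $x_0\in B$, including boundary points.

A shortest path from $\partial B$ to $x_0$ is a geodesic $\gamma_{z_0}|_{[0,t_0]}$, where $z_0$ is an inward normal vector and $0\le t_0<\ell(z_0)$. By transversality at $t=0$ and continuity, there are $\delta>0$ and a relatively compact neighbourhood $V$ of $z_0$ in $\partial_+SB$ with these properties:

* for $z\in V$, we have $\ell(z)>t_0+\delta$, and $\gamma_z(t)\notin B$ for $-\delta<t<0$;
* the map $(z,t)\mapsto\dot\gamma_z(t)$ is a diffeomorphism from $V\times(t_0-\delta,t_0+\delta)$ onto an open set $O\subset S\hat B$.

Extend $u_j(z,t)$ by zero to $t<0$. By (1) and (4), $u_j$ belongs to $L^2(O;H^{-j}(N;S^j))$. Since $u_j(z,0)=0$, the equations

$$\partial_tu_j+d_Nu_{j-1}=f_j\qquad(0\le j\le m) \tag{13}$$

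hold in distributions on $O\times N$. Apply $R$ and use (10). This gives

$$u_m=0,\qquad u_{j-1}=R(f_j-\partial_tu_j)\quad(1\le j\le m).$$

Now pull $g_j$ back by the submersion $O\to\hat B$ and evaluate it on $v\in O$. This operation is defined on distributions, turns $d_B$ into $\partial_t$, and commutes with $R$ and $d_N$. By (11) and downward induction, $g_j=u_j$ on $O\times N$. Thus (13) says that $dg-f$ vanishes when evaluated on $v\in O$.

In a local orthonormal frame, $O$ contains the product of a neighbourhood of $x_0$ and a nonempty open subset of the unit sphere. The monomials in $v$ of a fixed degree are linearly independent on such a subset. So all coefficients of each component $(dg-f)_j$ vanish near $\{x_0\}\times N$.

**Step 4: regularity.** The symbol of $d$ is injective, and $dg=f\in L^2(\hat B\times N)$. Elliptic regularity and (12) give

$$\|g\|_{H^1(\hat B\times N)}\le C(\|dg\|_{L^2}+\|g\|_{H^{-m}})\le C\|f\|_{L^2}.$$

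Since $g$ is supported in $M$, it belongs to $H^1_0(M)$. If $f$ is smooth on $M$, then (11), read in the interior of $M$, shows that $g$ is smooth up to the boundary. This proves (d) and the assertions about $g$ and $h_{j\alpha}$.

### 4.3. Formula (3) and Corollary 2

We have $d(aK_{j\alpha})=(d_Ba)K_{j\alpha}$ for tensor fields $a$ on $B$. Together with (8), this shows that multiplication defines a map from the right side of (3) to the left. It is surjective by (d).

Suppose $\sum h_{j\alpha}K_{j\alpha}=dg$ with $g\in H^1_0(M)$. Applying $P$ gives $\sum h_{j\alpha}K_{j\alpha}=d_BPg$. Here $Pg=\sum_{j<m,\alpha}a_{j\alpha}K_{j\alpha}$ with $a_{j\alpha}\in H^1_0(B)$. Hence $h_{j\alpha}=d_Ba_{j\alpha}$ for $j<m$, and $h_{m\alpha}=0$. The map is therefore injective, and Theorem 1 is proved. ∎

Part 1 of Corollary 2 follows from (3) and $\mathcal K_0=\mathbb C$.

For part 2, note that $Z_k([0,1])=L_0^2(0,1)\,v^k$. If $k\ge1$, such a field $h(x)v^k$ has the potential $v^{k-1}\int_0^xh\in H^1_0$. So only $j=m$ contributes to (3).

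For part 3, a dense orbit forces every Killing tensor to be constant on $SN$. Thus $\mathcal K_m=0$ for odd $m$, and $\mathcal K_m=\mathbb C|w|^m$ for even $m$. ∎

### 4.4. Optimality of (b) and (c)

Let $0\ne q\in C_c^\infty(0,2\pi k)$, with $k$ a positive integer. On $[0,1]\times\mathbb R/\mathbb Z$, the field $f=q(2\pi kx)e^{2\pi iky}w^m$ has the nonzero transform

$$If(y,w)=(2\pi k)^{-1}w^me^{2\pi iky}\,\hat q(-w).$$

Taking $q$ to be a derivative of high order shows that no finite order of vanishing suffices in (b).

Suppose $\Lambda$ is not a uniqueness set, and let $q_0\neq0$ be a compactly supported distribution with $\hat q_0|_\Lambda=0$. Convolve $q_0$ with its reflection and with a nonzero test function, and translate the result. For large $k$ this gives a function $q$ as above with $\hat q=0$ on $\pm\Lambda$. Then $If$ vanishes at all slopes in $\Lambda$, although $f\notin Z_m$.

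Thus a set of slopes detects the kernel on all products if and only if it is a uniqueness set.

## 5. Proof of Theorem 3

In this section $M=[0,1]\times N$. We write $f=\sum_jv^{m-j}F_j(x)$, where $F_j(x)$ is a $j$-tensor on $N$. Fields on $M$ are extended by zero to $\mathbb R\times N$ or to the closed manifold $\hat M=(\mathbb R/4\mathbb Z)\times N$. Covectors are written $\zeta=(\tau,\xi)$.

A Plancherel identity will control the covectors with $\tau\ne0$, regardless of conjugate points. Nearly normal geodesics will control those with $\tau=0$.

### 5.1. A Plancherel identity

Define a differential operator of order $m$ by

$$Wf=\sum_{j=0}^m(-\partial_x)^jd_N^{m-j}F_j.$$

**Lemma 8.** *We have $E(If)\le C\|f\|_{L^2}$. If $Pf=0$, then $\|Wf\|_{H^{-m}(\hat M)}\le CE(If)$.*

*Proof.* Use (7), and substitute $\tau=-r\lambda$ on the set $\{\lambda\neq0\}$. This gives

$$E(If)^2=\int_{\{\lambda\ne0\}}\int_{\mathbb R}\frac{\big|\sum_j(-\tau)^j\lambda^{m-j}\hat F_j(\tau,\omega)\big|^2}{(\tau^2+\lambda^2)^m}\,d\tau\,d\omega. \tag{14}$$

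The first assertion follows from Plancherel's theorem.

The sum in the numerator represents $i^{-m}Wf$. By the Cauchy–Schwarz inequality,

$$|\langle Wf,\Psi\rangle_{\mathbb R\times SN}|\le CE(If)\big(\|\partial_x^m\Psi\|_{L^2}+\|X^m\Psi\|_{L^2}\big) \tag{15}$$

for every $\Psi\in C_c^\infty(\mathbb R\times SN)$ whose spectral representative vanishes on $\{\lambda=0\}$. This includes every $\Psi\in XC_c^\infty(\mathbb R\times SN)$.

If $Pf=0$, then $PWf=0$ by Lemma 5, and so $Wf=Rd_NWf$. For $\psi\in C_c^\infty(\mathbb R;C^\infty(N;S^m))$ it follows that

$$\langle Wf,\psi\rangle=\langle d_NWf,R^*\psi\rangle=-\langle Wf,XR^*\psi\rangle_{\mathbb R\times SN}.$$

The operator $d_NR^*$ has order zero on $N$ and commutes with $\partial_x$. Hence $\|XR^*\psi\|_{H^m(\mathbb R\times SN)}\le C\|\psi\|_{H^m(\mathbb R\times N)}$. Now (15) gives $\|Wf\|_{H^{-m}(\mathbb R\times N)}\le CE(If)$. Since $Wf$ is supported in $M$, the same bound holds on $\hat M$. ∎

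### 5.2. Short geodesics

Fix an interval $(t_1,t_2)$ of length less than $4$, and $\rho>0$ with $\rho(t_2-t_1)<\operatorname{inj}(N)$. Put $D_\rho=\{|w|<\rho\}\subset TN$. For $a\in C_c^\infty((t_1,t_2)\times D_\rho)$ and a scalar function $u$ on $\hat M$, let

$$I_au(y,w)=\int a(t,\varphi_t(y,w))\,u(t,\exp_y(tw))\,dt.$$

Adjoints are taken with respect to the flow-invariant measure $dy\,dw$ on $TN$. The next lemma is standard in substance; compare [SU, AS].

**Lemma 9.** *For two such weights $a$ and $b$, the operator $I_b^*I_a$ is a classical pseudodifferential operator of order $-1$, with principal symbol*

$$2\pi\int_{T_yN}(\bar ba)(x,y,w)\,\delta(\tau+\xi\cdot w)\,dw. \tag{16}$$

*Moreover, $I_a:L^2(\hat M)\to H^{1/2}(D_\rho)$ and $I_a^*:H^{1/2}(D_\rho)\to H^1(\hat M)$ are bounded.*

*Proof.* Invariance of the measure gives

$$I_b^*U(x,y)=\int_{T_yN}\bar b(x,y,w)\,U(\varphi_{-x}(y,w))\,dw.$$

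Therefore

$$I_b^*I_au(x,y)=\iint c(x,y,s,w)\,u(x+s,\exp_y(sw))\,ds\,dw,$$

where $c=\bar b(x,y,w)\,a(x+s,\varphi_s(y,w))$. On the support of $c$ we have $|sw|<\operatorname{inj}(N)$.

In the normal coordinates $(s,y')=(s,sw)$ centred at $(x,y)$, the kernel is $|s|^{-n}c(x,y,s,y'/s)$. Since $c$ has compact support in $w$, this kernel is smooth away from $(s,y')=0$. Taylor expansion of $c$ in its third argument expands the kernel into terms homogeneous of degrees $-n,-n+1,\dots$ in the $n+1$ variables $(s,y')$, with remainders of increasing smoothness. It is thus the kernel of a classical operator of order $-1$. The Fourier transform of its leading term is (16).

It follows that $\|I_au\|_{L^2}^2=\langle I_a^*I_au,u\rangle\le C\|u\|^2_{H^{-1/2}}$. Hence $I_a:H^{-1/2}\to L^2$ and $I_a^*:L^2\to H^{1/2}$ are bounded.

By the chain rule, a first derivative of $I_au$ is a finite sum of transforms of the same type, applied to $u$ and its first derivatives. The same holds for $I_a^*U$. So $I_a:H^{1/2}\to H^1$ and $I_a^*:H^1\to H^{3/2}$ are bounded. Interpolation completes the proof. ∎

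Using local frames and a partition of unity, we may apply Lemma 9 to tensor fields componentwise.

**The upper bound.** Take $\rho=2$, and use a partition of unity in $x$ subordinate to sufficiently short intervals. Lemma 9 gives $\|If\|_{H^{1/2}(D_1)}\le C\|f\|_{L^2}$. Together with Lemma 8, this yields

$$\|If\|_*\le C\|f\|_{L^2}. \tag{17}$$

Subtracting elements of $Z_m(M)$ from $f$ proves the upper bound in Theorem 3.

### 5.3. Ellipticity modulo potential fields

Choose $\beta\in C_c^\infty(-1,2)$, real and equal to $1$ near $[0,1]$. Choose a real smooth cutoff $\chi(|w|)$, equal to $1$ near $w=0$ and supported in $D_\rho$, where $\rho<\min(1,\operatorname{inj}(N)/3)$. For fields on $\hat M$ define

$$Af(y,w)=\chi(|w|)\int\beta(t)f(t,1;\varphi_t(y,w))\,dt.$$

If $f$ is supported in $M$, then $Af=\chi If$. Lemma 9 then gives

$$\|A^*Af\|_{H^1(\hat M)}\le C\|If\|_{H^{1/2}(D_1)}. \tag{18}$$

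Let $\langle D\rangle=(1+\nabla^*\nabla)^{1/2}$ on the relevant bundles over $\hat M$. Consider the operator of order zero

$$\mathcal T=\big(\langle D\rangle^{-m}W,\ \langle D\rangle A^*A\big).$$

We claim that wherever $\beta\ne0$, its principal symbol satisfies

$$\ker\sigma(\mathcal T)(\zeta)=\zeta\cdot S^{m-1}\qquad(\zeta\neq0). \tag{19}$$

The right side consists of the homogeneous polynomials $p(v,w)$ of degree $m$ that vanish on the hyperplane $\zeta^\perp=\{\tau v+\xi\cdot w=0\}$. The symbols are given by

$$(\sigma(W)p)(w)=i^mp(\xi\cdot w,-\tau w),$$

$$\langle\sigma(A^*A)p,p\rangle=2\pi\beta^2\int\chi^2|p(1,w)|^2\,\delta(\tau+\xi\cdot w)\,dw.$$

The symbol $\sigma(A^*A)$ is nonnegative, and $(\xi\cdot w,-\tau w)\in\zeta^\perp$. So both symbols annihilate $\zeta\cdot S^{m-1}$.

Conversely, suppose that both annihilate $p$.

* If $\tau\ne0$, the vectors $(\xi\cdot w,-\tau w)$ fill $\zeta^\perp$, so $p$ vanishes there.
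* If $\tau=0$, then $p(1,w)=0$ for all small $w$ with $\xi\cdot w=0$. By homogeneity, $p$ vanishes on a nonempty open subset of $\zeta^\perp$, and hence on all of it.

This proves (19).

On $\hat M$, let $\Pi$ be the orthogonal projection onto $\ker d$ in order $m-1$. Put

$$G=(d^*d+\Pi)^{-1}d^*,\qquad \mathcal S=1-dG,$$

with $G=0$ if $m=0$. These operators have orders $-1$ and $0$. Since $\mathcal Sd=0$, the symbol $\sigma(\mathcal S)(\zeta)$ annihilates $\zeta\cdot S^{m-1}$.

By (19), $\sigma(\mathcal T)$ has constant rank where $\beta\ne0$. Its Moore–Penrose inverse $\sigma(\mathcal T)^+$ is therefore smooth there, and

$$\sigma(\mathcal S)=\sigma(\mathcal S)\sigma(\mathcal T)^+\sigma(\mathcal T).$$

Take a smooth cutoff $\beta_1(x)$, equal to $1$ on $[0,1]$ and supported where $\beta\neq0$. Let $Q$ be an operator of order zero with principal symbol $\beta_1\sigma(\mathcal S)\sigma(\mathcal T)^+$. Then $\mathcal S\beta_1-Q\mathcal T$ has order $-1$. By Lemma 8 and (18), every $f\in L^2(M;S^m)$ with $Pf=0$ satisfies

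$$\|\mathcal Sf\|_{L^2(\hat M)}\le C\big(\|If\|_*+\|f\|_{H^{-1}(\hat M)}\big). \tag{20}$$

### 5.4. The lower bound

We use the Korn-type inequality of Aronszajn and Smith [Sm]. It states the following. Let $L$ be a homogeneous first-order system with constant coefficients, whose symbol is injective at every nonzero complex covector. Then, on a bounded Lipschitz domain,

$$\|u\|_{H^1}\le C(\|Lu\|_{L^2}+\|u\|_{L^2})\qquad\text{for all }u\in H^1.$$

In coordinates, $d$ is such a system plus terms of order zero. By a partition of unity, the inequality holds for $d$ on $M'=[1,4]\times N\subset\hat M$.

Suppose first that $Pf=0$. On $M'$ we have $dGf=-\mathcal Sf$, so

$$\|Gf\|_{H^1(M')}\le C\big(\|\mathcal Sf\|_{L^2(\hat M)}+\|f\|_{H^{-1}(\hat M)}\big).$$

Extend $Gf|_{M'}$ to $e\in H^1(\hat M)$ by a bounded extension operator. Then $Gf-e\in H_0^1(M)$ and $f-d(Gf-e)=\mathcal Sf+de$. With (20), this gives

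$$\operatorname{dist}(f,Z_m)\le C\big(\|If\|_*+\|f\|_{H^{-1}(\hat M)}\big)\qquad\text{if }Pf=0. \tag{21}$$

For general $f$, let $\bar f=\int_0^1Pf\,dx$, regarded as a field on $M$ independent of $x$. By (8), $Pf-\bar f\in Z_m$, so $I(f-Pf)=If-I\bar f$. Apply (21) to $f-Pf$ and (17) to $\bar f$. We obtain

$$\operatorname{dist}(f,Z_m)\le C\big(\|If\|_*+\|f-Pf\|_{H^{-1}(\hat M)}+\|\bar f\|_{L^2}\big). \tag{22}$$

The map $f\mapsto f-Pf$ is compact from $L^2(M)$ to $H^{-1}(\hat M)$, and $f\mapsto\bar f$ has finite rank.

If the lower bound failed, there would be $f^{(k)}\perp Z_m$ with $\|f^{(k)}\|_{L^2}=1$ and $\|If^{(k)}\|_*\to0$. Pass to a subsequence converging weakly to some $f\perp Z_m$. By (17), $If=0$ on $D_1$. Theorem 1 then gives $f\in Z_m$, so $f=0$. Along this subsequence the right side of (22) tends to zero, while the left side equals $1$. This contradiction proves Theorem 3. ∎

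## 6. Proof of Theorem 4

Here $If(y,w)=\int_0^1f(t,1;y+tw,w)\,dt$. For $\phi\in C_c^\infty(\mathbb R^n)$, let a superscript $\phi$ denote convolution with $\phi$ in $y$. This convolution commutes with $I$ and $d$.

If $f=dg+h$ as in the statement, then $If^\phi=0$ for every $\phi$, by the fundamental theorem of calculus. Hence $If=0$.

Conversely, suppose $If=0$. Write $f=\sum v^{m-j}F_j$, and define distribution-valued functions $u_j$ by (4), with $\ell=1$ and $d_N=w\cdot\nabla_y$. The functions $F_j^\phi$ are smooth in $y$ with values in $L^2(0,1)$. They and all their $y$-derivatives have norm $o(|y|)$. The same is therefore true of $u_j^\phi$, with values in $H^1(0,1)$.

The continuous function $If^\phi$ vanishes everywhere. Identity (5) now holds pointwise, and its last term is locally uniformly $O(r^{k+1})$. As in Lemma 6, it follows that $u_j^\phi(1)=0$ for all $j$, and that the moments $a_k$ of $u_m^\phi$ defined in (6) satisfy $(w\cdot\nabla_y)^ka_k=0$.

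Thus $s\mapsto a_k(y+sw;w)$ is a polynomial of sublinear growth, hence constant. This gives $(w\cdot\nabla_y)a_k=0$. The symbol of this operator is injective for $\xi\neq0$, so the Fourier transform of $a_k$ in $y$ is supported at the origin. Hence $a_k$ is a polynomial in $y$, and by sublinear growth it is independent of $y$.

All moments in $t$ of $\nabla_yu_m^\phi$ therefore vanish, and so $\nabla_yu_m^\phi=0$. Since $\phi$ is arbitrary, $u_m$ is independent of $y$, and $u_j(1)=0$ for all $j$. Taking $\int\phi=1$ shows that $u_m=u_m^\phi$ has coefficients in $H^1_0(0,1)$. Put

$$h=\partial_xu_m,\qquad g=\sum_{j<m}v^{m-1-j}u_j.$$

Then $h$ has coefficients in $L_0^2(0,1)$, and (4) says that $dg=f-h$. Because $u_j(0)=u_j(1)=0$, this identity also holds on $\mathbb R^{1+n}$ after extension by zero. Elliptic regularity gives $g\in H^1_{\rm loc}(\mathbb R^{1+n})$. Since $g$ is supported in the slab, its traces at $x=0,1$ vanish.

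Finally, let $q\ne0$ be a smooth function on $[0,1]$ with $\int q=\int xq=0$. The field $f=q(x)y_1w_1^m$ has linear growth, and $If=0$. Suppose $f=dg+h(x;w)$ as in the theorem. The components of degree $j<m$ in $w$ give $\partial_xg_j+d_Ng_{j-1}=0$ with $g_j|_{x=0}=0$. By induction $g=0$, so $f=h$. This is impossible, since $f$ depends on $y$. ∎
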